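# The localization threshold of coupled noisy two-level systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ two-level systems with Ising coupling $J$ and tunneling amplitude $h$, each attached to its own oscillator bath of strength $\alpha$. We turn adiabatic renormalization into an exact differential inequality, which gives a criterion for localization valid at all couplings. Together with matching bounds in the delocalized phase, it yields the following rigorous results. For Ohmic baths the magnetization jumps at the transition for every finite $N$, and $\alpha_c\to1/N$ as $h\to0$. The first correction is of order $h^2$, with a coefficient that we compute for $N\ge3$. For $1/N<\alpha<1$ the critical coupling $J_c$ is of exact order $h^{1/(1-\alpha)}$, also for the infinite chain. For a chain with $2h<J$ we find $N\alpha_c\to(1-4h^2/J^2)^{-1/4}$. Sub-Ohmic clusters always have a delocalized phase, whose width we determine up to constant factors.

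## I. Introduction

A two-level system stops tunneling at zero temperature when it is coupled strongly enough to a bath of oscillators [1]. We ask how strong the coupling must be when several such systems interact. We place spins on the $N$ vertices of a connected graph with edge set $\mathcal E$ and take

$$
\mathcal H=-\frac J4\sum_{\{n,n'\}\in \mathcal E}\sigma_n^z\sigma_{n'}^z-\frac h2\sum_n\sigma_n^x+\sum_{n,i}\Big[\lambda_i(a^\dagger_{ni}+a_{ni})\sigma_n^z+\omega_ia_{ni}^\dagger a_{ni}\Big].\tag{1}
$$

Each spin has its own bath, with spectral density

$$
S(\omega)=\sum_i\lambda_i^2\,\delta(\omega-\omega_i)=\frac\alpha2\,\omega^s,\qquad 0<\omega\le1 .\tag{2}
$$

The cutoff is our unit of energy. The bath is Ohmic for $s=1$ and sub-Ohmic for $0<s<1$. We take $J,h>0$. On a bipartite graph, such as a pair or a chain, the sign of $J$ is immaterial. Let $m_n$ be the spontaneous magnetization of spin $n$ at zero temperature. The system is *localized* if $m_n>0$. We write $\alpha_c$ and $J_c$ for the infimum of the localized values of $\alpha$ and of $J$, the other parameters being fixed.

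Much is known rigorously for one spin. The model maps to a long-range Ising chain in continuous time [2], and the Ohmic transition is governed by the theory of the inverse-square chain [3–5]. Recent work relates the transition to the absence of a ground state [6], proves the universal value of the magnetization jump [7], and extends the existence of the jump to irregular couplings [8].

For coupled spins with separate baths the available results are approximate, and they disagree. Bonart [9] applied a third-order adiabatic renormalization scheme to $N=2$. He predicted a second-order Ohmic transition with $\alpha_c\to1$ as $h\to0$, conjectured the same limit for all $N$, and found that a sub-Ohmic pair is always localized. Garst *et al.* [10] had studied the Ohmic pair by bosonization, strong-coupling expansion and numerical renormalization. They found a Kosterlitz–Thouless transition at a value of $J$ proportional to the Kondo scale, with a factor that diverges at $\alpha=1/2$. Simulations show that $\alpha_c$ decreases with $N$ [11], and strong-disorder renormalization treats clusters of more than $1/\alpha$ spins as frozen [12].

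We settle this disagreement with two theorems. Let $\mathcal H_\Omega$ be the Hamiltonian (1) with only the modes $\omega\ge\Omega$ retained. Let $\psi$ be its ground state and $E$ its ground-state energy. Define $\Lambda(\Omega)$ as the largest eigenvalue of the $N\times N$ matrix

$$
\Big\langle\psi\Big|\,\sigma_n^z\,\frac{\Omega}{\Omega+\mathcal H_\Omega-E}\,\sigma_{n'}^z\,\Big|\psi\Big\rangle .\tag{3}
$$

**Theorem 1.** *Let $N<\infty$ and $0<s\le1$. If*

$$
\alpha\,\Omega^{s-1}\Lambda(\Omega)\ge1\tag{4}
$$

*for one $\Omega\in(0,1]$, then the system is localized and $\sum_nm_n^2\ge\Lambda(\Omega)$. In particular,*

$$
\alpha_c\le\frac1M+\frac h{M^2},\qquad M=\frac1N\sum_{n,n'}\langle\sigma_n^z\sigma_{n'}^z\rangle_{\alpha=0}.\tag{5}
$$

**Theorem 2.** *Let $N\ge2$, finite unless stated otherwise. In (a)–(d) the baths are Ohmic.*

*(a) Either all $m_n$ vanish or $\alpha\sum_nm_n^2\ge1$. Hence the magnetization is discontinuous at $\alpha_c$, and $\alpha_c>1/N$.*

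*(b) Fix $J$, let $d_n$ be the degree of vertex $n$, and put*

$$
I_n=\int_0^\infty\tau\exp\Big[-\frac{Jd_n\tau}2-\frac2N\int_0^1\frac{1-e^{-\omega\tau}}\omega\,d\omega\Big]d\tau .
$$

*As $h\to0$,*

$$
\alpha_c=\frac1N+\frac{h^2}{N^2}\sum_nI_n+o(h^2)\qquad(N\ge3),\tag{6}
$$

$$
\frac{I_1}2-o(1)\le\frac{\alpha_c-1/2}{h^2}\le\frac{I_1}2+\frac1J+o(1)\qquad(N=2).\tag{7}
$$

*(c) Let $1/N<\alpha<1$, where $N=\infty$ is allowed, and let all degrees be at most $d$. There are $c,C,h_0>0$, depending only on $\alpha$, such that for $h\le h_0$*

$$
\frac cd\,h^{1/(1-\alpha)}\le J_c\le C\,h^{1/(1-\alpha)}.\tag{8}
$$

*Along $J=h^\theta$ with $\theta>0$, the threshold $\alpha_c$ tends to $\max\{1/N,\,1-1/\theta\}$ as $h\to0$.*

*(d) For the open chain with fixed $J$ and $h$, and $g=2h/J$,*

$$
\lim_{N\to\infty}N\alpha_c=\begin{cases}(1-g^2)^{-1/4},&g<1,\\ \infty,&g\ge1.\end{cases}\tag{9}
$$

*(e) Let $s<1$. There are $c,C>0$, depending only on $s$ and the graph, such that for all $J$ and all $h\le1$*

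$$
c\,h_N^{1-s}\le\alpha_c\le C\,h_N^{1-s},\qquad h_N=\frac{h^N}{(J+h)^{N-1}}.\tag{10}
$$

Parts (a), (b) and (e) disprove the three predictions of Ref. [9] quoted above. Part (c) locates the crossover between small and large $J$, which that work left open. The limit $1/N$ and the case $N=2$ of (8) were anticipated in Refs. [10,12], and (a) extends a known single-chain inequality [2,4]. We are not aware of earlier versions, rigorous or not, of the criterion (4) or of the formulas (5), (6) and (9).

Section II derives the flow inequality and proves Theorem 1. Section III applies it to one spin, and Sec. IV proves Theorem 2. Two estimates for the delocalized phase are proved in the appendices.

## II. The adiabatic renormalization scheme as an inequality

### A. The path measure

Integrating out the baths gives a measure on piecewise constant paths $\sigma_n(t)=\pm1$ [2]. The weight of a path is $(h/2)^{\#\text{jumps}}e^{-\mathcal A}$, where

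$$
\mathcal A=-\frac J4\sum_{\{n,n'\}\in\mathcal E}\int\sigma_n\sigma_{n'}\,dt-\sum_n\iint_{u<v}K(v-u)\,\sigma_n(u)\sigma_n(v)\,du\,dv
$$

and $K(\tau)=\int_0^1S(\omega)e^{-\omega\tau}d\omega$. The *plus state* $\langle\cdot\rangle^+$ is the limit $T\to\infty$ with $\sigma=+1$ imposed outside $[-T,T]$. On an infinite graph we also impose $+1$ outside a growing finite subgraph. We define $m_n=\langle\sigma_n(0)\rangle^+$.

The measure is a limit of ferromagnetic Ising models in discrete time. We use the following standard facts [2,4,13].

1. *Griffiths inequalities.* Products of spins have nonnegative means and covariances. Their means increase with $J$, with $K$, with a positive bias, and on passing from free to plus boundary conditions.
2. *FKG inequality.* Increasing functions of the path are positively correlated.
3. The plus state is a Gibbs state. It is invariant and mixing under time translations.
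4. For $\Omega>0$ and $N<\infty$, the operator $\mathcal H_\Omega$, with or without a bias, has a unique ground state followed by a gap [14]. Path correlations with free or plus boundary conditions converge to those of this state.

We also need a four-point inequality. For two independent copies $\sigma,\sigma'$ of an Ising ferromagnet, Ginibre [13] showed that $\langle\prod_i(\sigma_i\pm\sigma_i')\rangle\ge0$ for every choice of signs. Take four points with signs $+,-,-,+$, at zero bias and with free boundary conditions. Odd correlations vanish, and expanding the product gives

$$
\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle-\langle\sigma_1\sigma_2\rangle\langle\sigma_3\sigma_4\rangle\ \ge\ \langle\sigma_1\sigma_3\rangle\langle\sigma_2\sigma_4\rangle-\langle\sigma_1\sigma_4\rangle\langle\sigma_2\sigma_3\rangle .\tag{11}
$$

### B. The flow inequality

As in adiabatic renormalization [1,9], we treat the modes in order of decreasing frequency. The modes already treated are kept exactly in $\mathcal H_\Omega$. Define the real symmetric matrices

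$$
G^\Omega_{nn'}(t)=\langle\psi|\sigma_n^ze^{-|t|(\mathcal H_\Omega-E)}\sigma_{n'}^z|\psi\rangle,\qquad L^\Omega(p)=\int_0^\infty e^{-pt}G^\Omega(t)\,dt,
$$

and $F^\Omega(p)=pL^\Omega(p)$. The matrix (3) is $F^\Omega(\Omega)$. These matrices are continuous in $\Omega$, because the ground state is isolated and the coupling function varies continuously in $L^2$.

The entries of $F^\Omega(\Omega)$ are nonnegative, so $\Lambda(\Omega)$ has a unit eigenvector $w$ with nonnegative entries. Let $\rho$ be the spectral measure of $\mathcal H_\Omega-E$ in the vector $\sum_nw_n\sigma_n^z\psi$. Its mass is at most $N$. With a prime denoting $\partial_p$, set

$$
\kappa=\Omega\;w\cdot (F^\Omega)'(\Omega)\,w=\int\frac{\Omega\,\omega}{(\Omega+\omega)^2}\,\rho(d\omega).
$$

Since $\Lambda=\int\Omega(\Omega+\omega)^{-1}\rho(d\omega)$, we have

$$
0\le\kappa\le N-\Lambda.\tag{12}
$$

**Lemma 1.** *Put $\ell=\ln(1/\Omega)$ and $\tilde\alpha=\alpha\Omega^{s-1}$. With $\partial_\ell$ denoting the lower right derivative,*

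$$
\partial_\ell\Lambda\ \ge\ (\tilde\alpha\Lambda-1)\,\kappa .\tag{13}
$$

*Proof.* Fix $t>0$ and work first on $[-T,T]$ with free boundary conditions. Differentiating the weight gives

$$
-\partial_\Omega\langle\sigma_n(0)\sigma_{n'}(t)\rangle=S(\Omega)\sum_l\iint_{u<v}e^{-\Omega(v-u)}\,\mathrm{Cov}\big(\sigma_n(0)\sigma_{n'}(t),\,\sigma_l(u)\sigma_l(v)\big)\,du\,dv .
$$

The covariance is nonnegative. We keep only the region

$$
\mathcal D_t=\{(u,v):\ u<v,\ u<t,\ v>0\},
$$

where $[u,v]$ overlaps $[0,t]$, and apply (11) there. The weight $e^{-\Omega(v-u)}$ is integrable on $\mathcal D_t$. We may therefore integrate over the cutoff from $\Omega'$ to $\Omega$ and let $T\to\infty$. Entry by entry,

$$
G^{\Omega'}(t)-G^{\Omega}(t)\ge\int_{\Omega'}^\Omega d\omega\,S(\omega)\iint_{\mathcal D_t}e^{-\omega(v-u)}\big[G^\omega(u)G^\omega(t-v)-G^\omega(v)G^\omega(t-u)\big]du\,dv .\tag{14}
$$

The products in the bracket are matrix products.

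Multiply (14) by $\Omega e^{-\Omega t}$, integrate over $t>0$, and take $\Omega'=\Omega e^{-\delta}$. By continuity we may set $\omega=\Omega$ in the integrand, with a total error $o(\delta)$. Below, $G$, $L$ and $F$ carry the cutoff $\Omega$, and $L$ and $F$ are evaluated at $p=\Omega$. We need

$$
X=\int_0^\infty dt\iint_{\mathcal D_t}e^{-\Omega(t+v-u)}\big[G(u)G(t-v)-G(v)G(t-u)\big]du\,dv .
$$

In the first product put $r=|u|$ and $r'=|t-v|$, and let $z$ be the length of $[0,t]\cap[u,v]$. For each of the four sign choices of $u$ and $t-v$, the variables $r,r',z$ range over $(0,\infty)$ and $t+v-u=r+r'+2z$. Each choice contributes $L^2/(2\Omega)$.

In the second product put $r=v$ and $r'=t-u$. Then $t+v-u=r+r'$ and $0<t<r+r'$, so its integral is

$$
\int_0^\infty\!\!\int_0^\infty(r+r')\,e^{-\Omega(r+r')}G(r)G(r')\,dr\,dr'=-(L'L+LL').
$$

Consequently

$$
X=\frac{2L^2}\Omega+L'L+LL'=\frac{FF'+F'F}{\Omega^2}.
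$$

Using $S(\Omega)=\tilde\alpha\Omega/2$, we obtain, entry by entry,

$$
F^{\Omega'}(\Omega)-F^\Omega(\Omega)\ge\tfrac12\,\delta\,\tilde\alpha\,\Omega\,(FF'+F'F)+o(\delta).
$$

Moving the argument $p$ from $\Omega$ to $\Omega'$ adds $-\delta\,\Omega F'+o(\delta)$. Now take the expectation in the nonnegative vector $w$ and use $Fw=\Lambda w$:

$$
\Lambda(\Omega')\ge w\cdot F^{\Omega'}(\Omega')\,w\ge\Lambda+\delta\,(\tilde\alpha\Lambda-1)\kappa+o(\delta).\qquad\square
$$

### C. Proof of Theorem 1

Suppose that (4) holds at $\Omega_0$, and put $\tilde\alpha_0=\alpha\Omega_0^{s-1}$. For $\Omega\le\Omega_0$ we have $\tilde\alpha\ge\tilde\alpha_0$. By (12) and (13), the continuous function $x=\tilde\alpha_0\Lambda-1$ satisfies

$$
\partial_\ell x\ge\tilde\alpha_0\kappa\,x\ge-\tilde\alpha_0N|x| .
$$

It is nonnegative initially, so it remains nonnegative by Gronwall's lemma. Then (13) shows that $\Lambda$ is nondecreasing in $\ell$.

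By the Griffiths inequalities, $G^\Omega_{nn'}(t)\le\langle\sigma_n(0)\sigma_{n'}(t)\rangle^+$. The right side tends to $m_nm_{n'}$ as $t\to\infty$. The largest eigenvalue of a nonnegative matrix is monotone in its entries, and that of $(m_nm_{n'})$ is $\sum_nm_n^2$. Hence

$$
\Lambda(\Omega_0)\le\limsup_{\Omega\to0}\Lambda(\Omega)\le\sum_nm_n^2 .
$$

Since the graph is connected, the Griffiths inequalities make all $m_n$ positive.

To prove (5), take $\Omega=1$, where $\mathcal H_\Omega$ is the isolated spin Hamiltonian. Let $\Phi=N^{-1/2}\sum_n\sigma_n^z$. The spectral measure of $\Phi\psi$ has mass $M$. Its first moment is given by the usual double commutator [15],

$$
\tfrac12\langle[\Phi,[\mathcal H_1,\Phi]]\rangle=\frac hN\sum_n\langle\sigma_n^x\rangle\le h .
$$

Jensen's inequality gives $\Lambda(1)\ge M/(1+h/M)$, and (5) follows from (4). $\square$

### D. A bound in the opposite direction

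The slow modes polarize the spins no more than a static bias does. The following is a mean-field bound of a familiar type.

**Lemma 2.** *Let $s=1$. Then $m_n$ is at most the ground-state value of $\sigma_n^z$ for $\mathcal H_\Omega-b\sum_l\sigma_l^z$, where $b=\alpha\Omega$.*

*Proof.* Let $K_<$ be the part of $K$ due to the modes $\omega<\Omega$. In the corresponding term of $\mathcal A$, insert

$$
\sigma(u)\sigma(v)=(1-\sigma(u))(1-\sigma(v))+\sigma(u)+\sigma(v)-1 .
$$

The linear terms produce the bias $2\int_0^\infty K_<(\tau)\,d\tau=\alpha\Omega$. The first term multiplies the weight by a decreasing function of the path. By the FKG inequality, dropping this factor can only increase the mean of $\sigma_n(0)$. $\square$

## III. The single spin-boson system

For $N=1$ we have $M=1$. In the Ohmic case, (5) becomes

$$
\alpha_c\le1+h\qquad\text{for all }h>0 .
$$

This is an explicit form, for the spin-boson model, of the ordering theorems of Refs. [3,5], whose proofs use multiscale constructions.

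For $s=1$ and $\alpha<1$ the same flow produces the Kondo scale

$$
T_K=h^{1/(1-\alpha)} .
$$

Put $\varepsilon=1-\Lambda$, which equals $h/(1+h)$ at $\Omega=1$. By (12) and (13), the upper right derivative of $\varepsilon$ with respect to $\ell$ is at most $(1-\alpha+\alpha\varepsilon)\varepsilon$. Therefore $e^{(1-\alpha)\ell}\,[1/\varepsilon+\alpha/(1-\alpha)]$ is nondecreasing, and

$$
\frac1{\varepsilon(\Omega)}\ge\Big(\frac\Omega{T_K}\Big)^{1-\alpha}-\frac\alpha{1-\alpha}.\tag{15}
$$

Thus $\varepsilon$ is small as long as $\Omega\gg T_K$.

## IV. Coupled spins

### A. The jump

Appendix A shows that a localized Ohmic cluster satisfies $\alpha\sum_nm_n^2\ge1$. The threshold is finite by (5), so $\sum_nm_n^2$ cannot tend to zero as $\alpha\downarrow\alpha_c$.

By Lemma 2 with $\Omega=1$, the $m_n$ are bounded by the magnetizations of a finite spin system in a bias. Since $h>0$, these stay away from $1$, uniformly for $\alpha\le2/N$. Hence $\alpha_c>1/N$, which completes the proof of Theorem 2(a).

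### B. Small inter-spin coupling

We prove Theorem 2(c). The lower bound in (8) is proved, for all $N$, in Appendix B. For the upper bound it suffices, by the Griffiths inequalities, to localize a connected subgraph with $N'=\lfloor1/\alpha\rfloor+1$ vertices.

First consider one spin with cutoff $\Omega$, and let $\rho$ be the spectral measure of $\sigma^z\psi$. Then

$$
\varepsilon=\int\frac{\omega}{\Omega+\omega}\,\rho(d\omega)\ge\tfrac12\,\rho\big((\Omega,\infty)\big).
$$

Let $\xi$ be the component of $\sigma^z\psi$ with excitation energy at most $\Omega$, so that $\|\xi\|^2\ge1-2\varepsilon$. Under the parity $\Pi$, which reverses every $\sigma^z$ and every oscillator coordinate, $\psi$ is even and $\xi$ is odd. The unit vector $(\psi+\xi/\|\xi\|)/\sqrt2$ therefore has magnetization $\|\xi\|$ and energy at most $E+\Omega/2$.

Use two copies of this vector as a trial state for a pair with coupling $J$ and the same cutoff. If $c_2$ is the value of $\sigma_1^z\sigma_2^z$ in the ground state of the pair, then

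$$
2E-\frac J4\,c_2\ \le\ E_{\rm pair}\ \le\ 2E+\Omega-\frac J4(1-2\varepsilon).
$$

Hence $c_2\ge1-2\varepsilon-4\Omega/J$.

Return to the subgraph. The Griffiths inequalities give $G_{nn'}(t)\ge G_{nn'}(0)\,G_{n'n'}(t)$. Applied along a path from $n$ to $n'$, they give $G_{nn'}(0)\ge c_2^{N'-1}$. They also bound $G_{n'n'}(t)$ below by the correlation of a single spin. Testing the matrix (3) with a constant vector, we find

$$
\Lambda(\Omega)\ge N'(1-\varepsilon)\,c_2^{N'-1}.
$$

Take $\Omega=BT_K$ and $J=B^2T_K$. By (15), $\varepsilon\to0$ and $c_2\to1$ as $B\to\infty$, uniformly in $h$. Since $\alpha N'>1$, condition (4) holds for some $B$ that depends only on $\alpha$. The requirement $\Omega\le1$ holds for small $h$. This proves (8).

The limit along $J=h^\theta$ follows by comparing $h^\theta$ with $T_K$, and using part (a) when $\alpha\le1/N$.

### C. Large inter-spin coupling

We prove Theorem 2(b). Fix $\Omega\in(0,1)$ and let $\alpha\in[1/N,2/N]$. Consider $\mathcal H_\Omega-b\sum_n\sigma_n^z$ with $b=\alpha\Omega$ or $b=0$. Let $\mathcal H^0$ be this operator at $h=0$, shifted so that its lowest energy is zero.

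Let $\varphi_\uparrow$ be the state with all spins up and all oscillators in their displaced ground states, and put $\varphi_\downarrow=\Pi\varphi_\uparrow$. For $b>0$ the only ground state of $\mathcal H^0$ is $\varphi_\uparrow$. For $b=0$ there is also $\varphi_\downarrow$. In both cases there is a gap, and the tunneling term is bounded. The projection $P$ onto the perturbed ground states therefore has a convergent expansion in $h$ [16]. The error terms below depend on $\Omega$ but are uniform in $\alpha$.

We have

$$
\varphi:=P\varphi_\uparrow=\varphi_\uparrow+\frac h2\sum_n(\mathcal H^0)^{-1}\sigma_n^x\varphi_\uparrow+O(h^2).
$$

Flipping spin $n$ displaces its oscillators by $2\lambda_i/\omega_i$, so

$$
\langle\sigma_n^x\varphi_\uparrow|e^{-\tau\mathcal H^0}|\sigma_n^x\varphi_\uparrow\rangle=\exp\Big[-\Big(\frac{Jd_n}2+2b\Big)\tau-2\alpha\int_\Omega^1\frac{1-e^{-\omega\tau}}\omega\,d\omega\Big].
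$$

Multiply this by $\tau$, integrate over $\tau>0$, and call the result $I_n(\alpha,\Omega,b)$. It equals $\|(\mathcal H^0)^{-1}\sigma_n^x\varphi_\uparrow\|^2$. Hence

$$
\frac{\langle\varphi|\sigma_n^z|\varphi\rangle}{\langle\varphi|\varphi\rangle}=1-\frac{h^2}2I_n(\alpha,\Omega,b)+O(h^3).\tag{16}
$$

For $b=\alpha\Omega$, Lemma 2 and part (a) show that localization requires

$$
\alpha\Big[N-h^2\sum_nI_n(\alpha,\Omega,\alpha\Omega)+O(h^3)\Big]\ge1 .\tag{17}
$$

For $b=0$, the two lowest eigenvectors are proportional to $\varphi\pm\Pi\varphi$. It takes $N$ flips to connect $\varphi_\uparrow$ to $\varphi_\downarrow$. Thus $\langle\varphi|\Pi\varphi\rangle$ and the level splitting $\Delta$ are both $O(h^N)$. The matrix element $\mu_n$ of $\sigma_n^z$ between the two normalized eigenvectors is then also given by (16). Keeping only this transition in (3) gives

$$
\Lambda(\Omega)\ge\frac\Omega{\Omega+\Delta}\sum_n\mu_n^2 .\tag{18}
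$$

By Theorem 1, localization is guaranteed when

$$
\alpha\Big[N-h^2\sum_nI_n(\alpha,\Omega,0)+O(h^3)\Big]\frac\Omega{\Omega+\Delta}\ge1 .\tag{19}
$$

Conditions (17) and (19) first show that $\alpha_c=1/N+O(h^2)$. Now solve them for $\alpha$, let $h\to0$, and then let $\Omega\to0$. Both integrals $I_n(\cdot)$ tend to $I_n$ by dominated convergence. For $N\ge3$ the splitting is $O(h^3)$, and we obtain (6).

For $N=2$ the splitting contributes. There are two orders in which to flip the spins, the intermediate energy is $J/2$, and each bath supplies an overlap $\Omega^\alpha$. Second-order perturbation theory gives

$$
\Delta=\frac{2h^2}J\,\Omega^{2\alpha}+O(h^3).\tag{20}
$$

For $\alpha=\frac12+O(h^2)$ this means $\Delta/\Omega=2h^2/J+O(h^3)$. Inserting it in (19) yields (7).

### D. Long chains

We prove Theorem 2(d), using the exact solution of the isolated chain [17]. The spontaneous magnetization of the infinite chain is $m_0=(1-g^2)^{1/8}$ for $g<1$, and $m_0=0$ for $g\ge1$. For $g<1$, two further facts hold:

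- The open chain has a ground doublet whose splitting $\Delta_N$ tends to zero. All other excitation energies are at least $J/2-h$.
- As both ends recede, its ground state tends to the equal mixture of two ground states with magnetizations $\pm m_0$.

Let $g<1$, and let $\mu_n$ be the matrix elements of $\sigma_n^z$ in the doublet of the isolated chain. The first fact gives

$$
G_{nn}(t)\le\mu_n^2+e^{-(J/2-h)t}.
$$

By the second fact and the spectral theorem, $G_{nn}(t)$ has a limit at least $m_0^2$ when $t$ is fixed and both ends recede from $n$. Letting $N\to\infty$ and then $t\to\infty$, we get $\liminf N^{-1}\sum_n\mu_n^2\ge m_0^2$. Equation (18) at $\Omega=1$ and Theorem 1 give

$$
\limsup_{N\to\infty}N\alpha_c\le m_0^{-2}.
$$

Conversely, for any $g$, let $m_\infty(b)$ be the magnetization of the infinite isolated chain in a bias $b$. It decreases to $m_0$ as $b\downarrow0$. Lemma 2 with $\Omega=1$ and the Griffiths inequalities give $m_n\le m_\infty(\alpha)$. Part (a), applied as $\alpha\downarrow\alpha_c$, then gives

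$$
N\alpha_c\;m_\infty(2\alpha_c)^2\ge1 .
$$

Along any subsequence on which $N\alpha_c$ is bounded, $\alpha_c\to0$. Hence $\liminf N\alpha_c\ge m_0^{-2}$, which is infinite for $g\ge1$. This proves (9).

### E. Sub-Ohmic baths

We prove Theorem 2(e). The lower bound in (10) is proved in Appendix B. For the upper bound take $\Omega=h_N\le1$. By the Griffiths inequalities, removing all the baths can only decrease the entries of (3). There are two cases.

If $h/J$ is below a small constant that depends on the graph, the expansion of Sec. IV C applies to the isolated cluster in powers of $h/J$. It gives $\mu_n\ge1/2$ and a splitting at most $Ch_N$. By (18), $\Lambda(h_N)\ge c$.

Otherwise $h\le Ch_N$. Comparison with one isolated spin gives $\Lambda(h_N)\ge h_N/(h_N+h)\ge c$.

In both cases (4) holds once $\alpha\ge h_N^{1-s}/c$.

## V. Conclusion

Adiabatic renormalization becomes a rigorous method when it is applied to the eigenvalue $\Lambda$. The inequality (13) has no error term, and the region $\tilde\alpha\Lambda\ge1$ is invariant under the flow. This reduces localization to a property of a gapped system, which can be checked by perturbation theory, by a variational estimate or from an exact solution.

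Equation (20) explains the difference from Ref. [9]. At large $J$, the amplitude to compare with the running cutoff is the collective splitting, proportional to $\Omega^{2\alpha}$, and not the single-spin amplitude, proportional to $\Omega^\alpha$. For $N\ge3$ the collective splitting does not even give the leading shift of the threshold. The shift in (6) comes from virtual flips of single spins, which reduce the moments seen by the slow modes.

Some questions remain open. For $N=2$ we have bracketed the coefficient of $h^2$ but not determined it. The constants in (8) and (10) are not sharp. We have proved that the Ohmic transition of a finite cluster is discontinuous, but not that it obeys Kosterlitz–Thouless scaling.

## Appendix A: The Thouless inequality for a cluster

Let $s=1$ and $N<\infty$, and suppose that $m_1>0$. We prove that $\alpha\sum_nm_n^2\ge1$. The idea is the energy–entropy argument of Thouless [18], of which rigorous versions for a single chain appear in Refs. [4,19].

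Take $u,v\in\mathbb R^N$ with $u_n<v_n$. Let $\sigma^{u,v}$ be the path obtained by reversing each $\sigma_n$ on $[u_n,v_n)$, and put $\delta\mathcal A=\mathcal A(\sigma^{u,v})-\mathcal A(\sigma)$. Each jump has weight $h/2$. The Gibbs property and the Mecke formula for Poisson processes therefore give, for $f\ge0$ with bounded support in $(u,v)$,

$$
\Big\langle\sum_{u,v}f(\sigma,u,v)\Big\rangle^{+}=\Big(\frac h2\Big)^{2N}\int\big\langle e^{-\delta\mathcal A}f(\sigma^{u,v},u,v)\big\rangle^+du\,dv .\tag{A1}
$$

The sum runs over all choices of two jump times $u_n<v_n$ on each line.

Fix $\epsilon>0$, and call an integer $j$ *good* for a path if the following three conditions hold.

1. For all $n$ and all $\omega\le\omega_0$, both averages $\omega\int_0^\infty e^{-\omega r}\sigma_n(j\pm r)\,dr$ are within $\epsilon$ of $m_n$.
2. For all $r\ge R$, the integrals of $\sigma_1$ over $[j-r,j]$ and over $[j,j+r]$ both exceed $2$.
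3. Each line has at most $R$ jumps in $[j,j+1]$.

By the ergodic theorem we can choose $\omega_0$ and an integer $R$ such that each $j$ is good with probability at least $3/4$.

Let $L$ be a large integer. Let $f$ be the indicator that $u\in[j,j+1)^N$ and $v\in[k,k+1)^N$ for some integers $j\in[-2L,-L)$ and $k\in[L,2L)$, both good for $\sigma^{u,v}$.

*The left side of (A1) is bounded independently of $L$.* Put $Y(t)=\int_0^t\sigma_1$. If $(u,v)$ is counted, condition 2 implies

$$
Y(j)>Y(j')\qquad\text{for all }j'\in[-2L,0]\text{ with }|j-j'|\ge R .
$$

Indeed, $\sigma_1$ agrees with $\sigma_1^{u,v}$ to the left of $j$ and is opposite to it on $[j+1,0]$. The remaining unit interval changes the integral by at most $2$. Any two values of $j$ that occur for the same path thus differ by less than $R$. The same holds for $k$, with the inequality for $Y$ reversed. By condition 3, the sum in (A1) is at most $R^2(R+1)^{2N}$.

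*On the right side, $j$ and $k$ are good for $\sigma$ itself.* The $J$ term contributes $O(1)$ to $\delta\mathcal A$. Since $K$ is integrable, replacing each $[u_n,v_n)$ by $[j,k]$ changes the bath term by $O(1)$. The interaction across $j$ on line $n$ then contributes

$$
\alpha\int_0^1\frac{d\omega}\omega\Big[\omega\int_0^\infty e^{-\omega r}\sigma_n(j-r)\,dr\Big]\Big[\omega\int_0^{k-j}e^{-\omega r}\sigma_n(j+r)\,dr\Big].
$$

Both brackets have modulus at most $1$. For $\omega<1/L$ the second has modulus at most $4\omega L$. For $\omega>1/L$, extending its integral to infinity changes it by at most $e^{-2\omega L}$. By condition 1, the whole expression is at most $\alpha(m_n+\epsilon)^2\ln L+O(1)$. The interaction across $k$ obeys the same bound.

There are $L^2$ pairs $(j,k)$, and for each pair both are good with probability at least $1/2$. Equation (A1) now gives

$$
R^2(R+1)^{2N}\ge c\,L^{\,2-2\alpha\sum_n(m_n+\epsilon)^2},
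$$

with $c>0$ independent of $L$. Letting $L\to\infty$ and then $\epsilon\to0$ proves the claim. $\square$

## Appendix B: Bounds in the delocalized phase

### 1. Comparison with percolation

On the time lines of the spins, place three independent Poisson processes:

- *cuts*, at rate $h/2$ on each line;
- *rungs*, at rate $J/2$ between neighboring lines;
- *arcs*, joining times $u<v$ on the same line, with intensity $2K(v-u)\,du\,dv$.

Points are connected through rungs, arcs and segments without cuts. The random-cluster representation of an Ising ferromagnet is dominated by independent percolation with the same bond parameters [4]. In the limit of continuous time, this says that $m_n=0$ if all clusters of the model above are almost surely bounded. We shall use

$$
2K(\tau)\le\alpha\min\{1,\tau^{-1-s}\}.
$$

We coarse-grain a finite system of $N$ lines. Choose a length $R$ and a number $\eta\in(0,1/4]$, and define windows $W_i=[iR,(i+\eta)R]$. Call an arc *short* if its length is at most $R/2$. A short arc meets at most one window.

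A *barrier* consists of one cut on each line, such that none of these cuts lies under a short arc of its own line and no rung occurs between the earliest and the latest of them. Distinct windows contain barriers independently. Let $P_b>0$ be a lower bound for the probability of this event.

In each window select a barrier by a fixed rule, or select the time $iR$ if there is none. The selections divide the lines into cells, each of length at most $(1+\eta)R$ on every line. Contract each cell to a point. Without long arcs, only adjacent cells can be joined, and only if the window between them has no barrier.

The long arcs are independent of this construction. Put $\gamma=N\alpha R^{1-s}$. The mean number of long arcs between two adjacent cells is at most $\gamma(1+\eta)^22^{1+s}\le7\gamma$. Cells whose indices differ by $r\ge2$ are at least $(r-1-\eta)R$ apart. The contracted graph is therefore dominated by independent percolation on $\mathbb Z$ with

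$$
1-p_1=P_b\,e^{-7\gamma},\qquad 1-p_r=\exp\Big[-\frac{\gamma(1+\eta)^2}{(r-1-\eta)^{1+s}}\Big]\quad(r\ge2).\tag{B1}
$$

### 2. The lower bound in (8)

Let $s=1$ and $\alpha<1$, and consider first a single line, so that $\gamma=\alpha$. Take $R=1/T_K$, which is at least $2$ for small $h$. Choose $\eta$ with $\alpha(1+\eta)^2<1$. We bound $P_b$ by the second-moment method.

The mean number of short arcs above a given time is

$$
\int_0^{R/2}2\tau K(\tau)\,d\tau\le\alpha\ln R .
$$

The mean number above two given times at distance $r<R/2$ is at most $\alpha\ln(R/2r)$. Let $Z$ count the cuts in a window that lie under no short arc. Then

$$
\mathbb EZ\ge\frac h2\,\eta R^{1-\alpha}=\frac\eta2,
$$

$$
\frac{\mathbb E[Z(Z-1)]}{(\mathbb EZ)^2}\le\frac2{\eta R}\int_0^{\eta R}\Big(\frac R{2r}\Big)^\alpha dr=\frac{2(2\eta)^{-\alpha}}{1-\alpha}.
$$

Since $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$, we can take $P_b$ to depend only on $\alpha$.

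The model (B1) now depends only on $\alpha$. It has $p_r<1$ for all $r$ and $\lim r^2p_r<1$. Aizenman and Newman [20] proved that such a model does not percolate. This remains true when all the rates $-\ln(1-p_r)$ are multiplied by a factor slightly above $1$, so the model is strictly subcritical. Its mean cluster size is then finite, by the theorem of Aizenman and Barsky [21]. On a single line, the cluster of a point is therefore bounded and has mean total length $\chi\le C(\alpha)/T_K$.

Now restore the rungs on any graph with degrees at most $d$. Explore a cluster by adding single-line clusters through rungs, one at a time. This exploration is dominated by a branching process with mean offspring at most $dJ\chi/2$. It terminates if $J<2T_K/(dC(\alpha))$, which proves the lower bound in (8). $\square$

### 3. The lower bound in (10)

Let $s<1$. Put $t_0=1/(J+h)$ and $y=ht_0\le1$, so that $h_N=y^N/t_0$. Take $\eta=1/4$ and $R=8/h_N$. Each window contains at least $y^{-N}$ disjoint intervals of length $t_0$. Fix such a family.

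Call a time *covered* if it lies under a short arc of some line. This has probability at most

$$
N\alpha\int_0^{R/2}\tau^{-s}d\tau\le\frac\gamma{1-s}.
$$

Assume $\gamma\le(1-s)/8$. By Markov's inequality, with probability at least $1/2$ no more than a quarter of the total length of the intervals is covered. In that case at least half of the intervals are at most half covered.

Condition on the short arcs. One of these intervals contains a barrier if it has no rung and every line has a cut in its uncovered part. These events are independent, and each has probability at least

$$
e^{-|\mathcal E|Jt_0/2}\big(1-e^{-y/4}\big)^N\ge e^{-|\mathcal E|/2}(y/5)^N .
$$

We may therefore take

$$
P_b=\tfrac12\Big[1-\exp\big(-\tfrac12\,e^{-|\mathcal E|/2}\,5^{-N}\big)\Big],
$$

which depends only on the graph.

In the model (B1), the nearest-neighbor clusters have mean size at most $2e^{7\gamma}/P_b$. The mean number of longer bonds at a site is at most $C(s)\gamma$. For $\gamma$ below a constant that depends only on $s$ and the graph, the product of these two numbers is less than $1$, and the branching bound shows that all clusters are finite. Since $\gamma=N\alpha(8/h_N)^{1-s}$, this proves the lower bound in (10). $\square$
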